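\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\Bad}{\operatorname{Bad}}
\newcommand{\ND}{\operatorname{ND}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\overline{D}}

\title[Non-dense dilates of integer sequences]{Hausdorff dimension of non-dense dilates between lacunary and sublacunary growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given an increasing sequence of integers $(n_k)$, we study the Hausdorff dimension of the set of $x$ for which $n_kx$ is not dense modulo one, or stays away from a moving target. The dimension is one for lacunary sequences and zero for sublacunary ones, and the intermediate range has remained open. We prove an upper bound valid for all sequences and all targets, and an exact formula under a divisibility condition. For every order of growth we determine precisely which dimensions occur. We do the same for every non-decreasing sequence of gaps, prescribed up to a small relative error, and in that case we also find the almost sure value.
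\end{abstract}

\maketitle

\section{Introduction}
By a theorem of Weyl, almost every dilate of an increasing sequence of integers is equidistributed modulo one. The dilates that fail even to be dense therefore form a null set. Its size depends strongly on the sequence, and Hausdorff dimension is the natural way to measure it.

Let $M=(n_k)_{k\ge1}$ be an increasing sequence of positive integers. A \emph{target} is a sequence $Y=(y_k)$ in $\T=\R/\Z$. Writing $\|\cdot\|$ for the distance to the nearest integer, put
\begin{align*}
\Bad(M,Y)&=\Big\{x\in[0,1]:\liminf_{k\to\infty}\|n_kx-y_k\|>0\Big\},\\
\ND(M)&=\big\{x\in[0,1]:(n_kx)_k\text{ is not dense in }\T\big\}.
\end{align*}
Replacing $\liminf$ by $\inf$ changes the first set by countably many points. For a constant target we write $\Bad(M,y)$. Then $\Bad(M,y)\subset\ND(M)$ for every $y$, and
\begin{equation}\label{union}
\ND(M)=\bigcup_{y\in\mathbb{Q}}\Bad(M,y).
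\end{equation}
We denote Hausdorff dimension by $\dim_H$, with $\dim_H\emptyset=0$.

Answering a question of Erd\H{o}s \cite{er}, Pollington \cite{po} and de Mathan \cite{dm} proved that $\dim_H\ND(M)=1$ if $M$ is \emph{lacunary}, that is, if $\inf n_{k+1}/n_k>1$. Broderick, Bugeaud, Fishman, Kleinbock and Weiss \cite{bb} showed that in this case $\Bad(M,Y)$ is winning for Schmidt's game for every target. At the other extreme, Boshernitzan \cite{bo} proved that $\dim_H\ND(M)=0$ if $M$ is \emph{sublacunary}, that is, if $n_{k+1}/n_k\to1$. Less is known in between. A theorem of Erd\H{o}s and Taylor \cite{et} on equidistribution gives $\dim_H\ND(M)\le1-1/\rho$ when $n_k=O(k^\rho)$. Kahane and Katznelson \cite{kk} studied the non-dense dilates of random sequences in which $n$ is selected with probability of order $1/n$. The recent survey of Hu, Huang and Li \cite{hhl} records as open the problem of finding $\dim_H\Bad(M,Y)$ when $M$ is neither lacunary nor sublacunary.

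Here we take up this problem. Put $n_0=0$ and let $\delta_k=n_k-n_{k-1}$ be the $k$-th gap. Let $\omega(M)$ be the limit, as $A\to\infty$, of the upper logarithmic density of
\[\bigcup_{k:\ n_k\ge A\delta_k}[\delta_k,n_k].\]
We prove that if $\delta_k=O(\gcd(n_k,n_{k+1},\dots))$, then
\[\dim_H\ND(M)=\dim_H\Bad(M,Y)=1-\omega(M)\]
for every target without rational accumulation points. The upper bound comes from an inequality that holds for all sequences and all targets, and also for sequences of matrices. It contains the two upper bounds quoted above.

We then determine exactly what the growth of a sequence says about the dimension. If the terms are prescribed up to a factor of two, the possible dimensions fill the interval $[0,1-\limsup\log k/\log n_k]$, unless the sequence is a finite union of lacunary ones. If the gaps are non-decreasing and each term may move by a small fraction of the preceding gap, they fill $[0,1-\omega(M)]$, unless the sequence is lacunary. A random perturbation of the second kind gives dimension one or zero, according to whether or not $n_k$ grows at least exponentially. For an individual sequence with no divisibility we obtain bounds, not a formula. The results just described show that the approximate sizes of the terms and gaps cannot provide one.

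The upper bound is an uncertainty principle: a set whose dilates by $M$ all miss an arc must be thin at the scales dual to those at which $M$ is thick. For the lower bound we confine $x$ near a lattice at those scales and leave it almost free at the others. The difficulty is that the remaining terms of $M$ must also be kept away from their targets, even where no free scales are available. This is where the arithmetic of the target is used.

Section \ref{seq} introduces the sequences and some examples. The upper bound is stated in Section \ref{up}, the dimension formula in Section \ref{form}, and the results on prescribed growth in Section \ref{growth}. The last three sections contain the proofs.

\section{The sequences}\label{seq}
We identify an increasing sequence with the set of its terms. Put
\[g_k=\gcd(n_k,n_{k+1},n_{k+2},\dots),\qquad \tau(M)=\limsup_{k\to\infty}\frac{\log k}{\log n_k}.\]
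We call $M$ \emph{convex} if $(\delta_k)$ is non-decreasing, and \emph{divisible} if $\delta_k=O(g_k)$.

For a Borel set $U\subset[1,\infty)$ write
\[|U|_X=\int_{U\cap[1,X]}\frac{dt}{t},\qquad \D(U)=\limsup_{X\to\infty}\frac{|U|_X}{\log X}.\]

\begin{defi}
Let $\I$ be a countable family of compact intervals in $[1,\infty)$. Denote by $U_A(\I)$ the union of those $[b,c]\in\I$ with $c\ge Ab$, and put
\[\kappa(\I)=\lim_{A\to\infty}\D(U_A(\I)).\]
The \emph{gap density} and the \emph{arithmetic density} of $M$ are, respectively,
\[\omega(M)=\kappa\big(\{[\delta_k,n_k]\}_k\big),\qquad \gamma(M)=\kappa\big(\{[g_k,n_k]\}_k\big).\]
\end{defi}

The limit exists because $U_A(\I)$ decreases with $A$. It is not affected by finitely many intervals.

\subsection{The two classical cases}
If $M$ is lacunary, then $n_k/\delta_k$ is bounded and $\omega(M)=0$. If $M$ is sublacunary, then $n_k/\delta_k\to\infty$ and $\omega(M)=1$.

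\subsection{Numbers with few significant digits}
Fix a base $b\ge2$ and a non-decreasing sequence of integers $e_j$ with $0\le e_j\le j$. For each $j\ge0$ take the multiples of $b^{e_j}$ in $[b^j,b^{j+1})$. The resulting sequence is convex and divisible. It is lacunary if $j-e_j$ is bounded, sublacunary if $j-e_j\to\infty$, and neither in all other cases.

\subsection{Blocks of multiples}\label{blocks}
For $0<\theta<1$ let
\[M_\theta=\big\{a\,2^{2^j}:\ j\ge1,\ 1\le a\le2^{\theta2^j}\big\}.\]
This sequence is divisible. It has $\omega(M_\theta)=2\theta/(1+\theta)$ and $\tau(M_\theta)=\theta/(1+\theta)$.

\subsection{A sparse example}\label{sparse}
The sequence $\{T_j+a:1\le a\le j\}$ can be made to grow as fast as we please by the choice of the integers $T_j$. Nevertheless, all its irrational dilates are dense.

\section{The multiscale exponent}\label{up}
A set is \emph{$h$-separated} if its distinct points are at distance at least $h$. For $1\le h\le H$, let $N(h,H)$ be the largest cardinality of an $h$-separated subset of $M$ of diameter at most $H$.

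\begin{defi}
For $A\ge2$ let
\[Z_A(X)=\sup\prod_{i=1}^r\frac{N(h_{i-1},h_i)}{A},\]
where the supremum is over all $r\ge1$ and all $1=h_0\le h_1\le\dots\le h_r=X$. The \emph{multiscale exponent} of $M$ is
\[\sigma(M)=\lim_{A\to\infty}\limsup_{X\to\infty}\frac{\log Z_A(X)}{\log X}.\]
\end{defi}

Since $1\le N(h,H)\le2H/h$, we have $0\le\sigma(M)\le1$. Different factors in the product may come from different parts of $M$.

\begin{teo}\label{upper}
For every increasing sequence of positive integers $M$ and every target $Y$,
\[\dim_H\Bad(M,Y)\le1-\sigma(M)\quad\text{and}\quad\dim_H\ND(M)\le1-\sigma(M).\]
\end{teo}

Taking $r=1$ and $X=n_k$ gives $\sigma(M)\ge\tau(M)$, and hence the bound that follows from \cite{et}. Sublacunary sequences have $\sigma(M)=1$ (see Remark \ref{mesh}), so we recover Boshernitzan's theorem, with moving targets allowed. The example of Subsection \ref{sparse} also has $\sigma(M)=1$.

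The bound extends to a sequence $M=(M_k)$ of real $p\times d$ matrices. Now $Y$ lies in $\T^p$, and $\Bad(M,Y)$ consists of the $x\in[0,1]^d$ with $\liminf\|M_kx-y_k\|>0$. Call a set of matrices $h$-separated if
\[|(B-B')^{\mathsf T}\ell|\ge h\]
for all distinct $B,B'$ in the set and all $\ell\in\Z^p\setminus\{0\}$. Measure diameters in the operator norm, and define $\sigma(M)\in[0,d]$ as before.

\begin{teo}\label{matrix}
For every sequence $M$ of real $p\times d$ matrices and every target $Y$ we have $\dim_H\Bad(M,Y)\le d-\sigma(M)$.
\end{teo}

\section{The dimension formula}\label{form}
We return to increasing sequences of positive integers. Call a target \emph{irrational} if none of its subsequences converges to a rational point of $\T$.

\begin{teo}\label{formula}
Let $Y$ be an irrational target. For every $M$,
\[1-\gamma(M)\le\dim_H\Bad(M,Y)\le1-\sigma(M).\]
If $M$ is divisible, then $\gamma(M)=\sigma(M)=\omega(M)$ and
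\[\dim_H\ND(M)=\dim_H\Bad(M,Y)=1-\omega(M).\]
\end{teo}

For the sequences of Subsection \ref{blocks} the dimension is $(1-\theta)/(1+\theta)$, which is smaller than $1-\tau(M_\theta)$. Some hypothesis on the target is necessary, since $\Bad(M_\theta,0)$ is empty by Dirichlet's theorem.

\begin{rem}
Let a divisible sequence act on $\R^d$ by scalar matrices, and suppose that one coordinate of the target is irrational. Then the dimension is $d-\omega(M)$. The upper bound is Theorem \ref{matrix}. For the lower bound, apply Theorem \ref{formula} in that coordinate and take the product with $[0,1]^{d-1}$.
\end{rem}

\section{Sequences with prescribed growth}\label{growth}
In the next two theorems $E(M')$ stands either for $\ND(M')$ or for $\Bad(M',y)$, where $y$ is a fixed irrational number. We first prescribe the order of growth of the terms.

\begin{teo}\label{coarse}
Let $M$ be any increasing sequence of positive integers. Let $M'=(n_k')$ range over the increasing sequences of integers with $n_k/2\le n_k'\le2n_k$.
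\begin{enumerate}
\item If $M$ is a finite union of lacunary sequences, then $\dim_HE(M')$ is always one.
\item Otherwise, the set of values of $\dim_HE(M')$ is exactly $[0,1-\tau(M)]$.
\end{enumerate}
\end{teo}

The first part follows from \cite{bb}. The order of growth does not detect sublacunarity, so we also consider a finer class. For a convex $M$ and $0<\eta<1$, an \emph{$\eta$-perturbation} of $M$ is a sequence of integers $M'=(n_k')$ with
\[n_k-\eta\delta_k\le n_k'\le n_k.\]
It is increasing, and its $k$-th gap lies between $(1-\eta)\delta_k$ and $(1+\eta)\delta_k$. If $M$ is lacunary, so is $M'$.

\begin{teo}\label{fine}
Let $M$ be convex and not lacunary, and let $0<\eta<1$. As $M'$ ranges over the $\eta$-perturbations of $M$, the set of values of $\dim_HE(M')$ is exactly $[0,1-\omega(M)]$.
\end{teo}

Thus, for convex sequences, the approximate sizes of the gaps force dimension zero if and only if $\omega(M)=1$. They force positive dimension if and only if $M$ is lacunary. Intermediate values are exceptional, as the following result shows. Its proof uses a multiplicative martingale, as in \cite{kk}.

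\begin{teo}\label{random}
Let $M$ be convex, $0<\eta<1$, and let $Y$ be any target. Choose the $n_k'$ independently and uniformly among the integers of $[n_k-\eta\delta_k,n_k]$. Almost surely,
\[\dim_H\ND(M')=\dim_H\Bad(M',Y)=
\begin{cases}1&\text{if }\liminf k^{-1}\log n_k>0,\\ 0&\text{otherwise.}\end{cases}\]
\end{teo}

\section{Proof of Theorems \ref{upper} and \ref{matrix}, the upper bound.}
By \eqref{union}, it is enough to prove Theorem \ref{matrix}. Write $e(t)=e^{2\pi it}$. Exponential sums were used to find dense dilates of a finite set by Alon and Peres \cite{ap}. We need an estimate localised between two scales, and we use the following form of the double large sieve of Bombieri and Iwaniec \cite{bi}.

\begin{lema}\label{sieve}
Let $0<h\le H$. Let $\Xi\subset\R^d$ be $h$-separated and contained in a ball of radius $H$. Let $G\subset\R^d$ be $1/H$-separated and contained in a ball of radius $1/h$. If $|\alpha_\xi|=|\beta_x|=1$, then
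\[\Big|\sum_{\xi\in\Xi}\sum_{x\in G}\alpha_\xi\beta_x\,e(\xi\cdot x)\Big|^2\le C_d\,(H/h)^d\,\#\Xi\,\#G.\]
\end{lema}

\begin{proof}
After changing the coefficients we may assume that both balls are centred at the origin. Fix $g\in L^2(\R^d)$ with $|g|\ge1$ on the unit ball and with Fourier transform supported in the ball of radius $1/10$. Put
\[f(t)=g(t/H)\sum_{x\in G}\beta_x\,e(t\cdot x).\]
The terms of this sum have disjoint spectra, so $\|f\|_2^2=H^d\|g\|_2^2\,\#G$. The spectrum of $f$ lies in the ball of radius $2/h$. The Plancherel--P\'olya inequality therefore gives $\sum_{\xi\in\Xi}|f(\xi)|^2\le Ch^{-d}\|f\|_2^2$. Now apply the Cauchy--Schwarz inequality in $\xi$.
\end{proof}

\begin{lema}\label{uncertainty}
Let $\epsilon>0$ and $F=\{x\in[0,1]^d:\|M_kx-y_k\|\ge\epsilon\text{ for all }k\}$. There is $A=A(\epsilon,p,d)\ge2$ with the following property. If $1\le h\le H$, and $G\subset F$ is $1/H$-separated and contained in a ball of radius $1/h$, then
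\[\#G\cdot N(h,H)\le A\,(H/h)^d.\]
\end{lema}

\begin{proof}
Choose a set $S$ of $N(h,H)$ indices such that the matrices $M_k$, $k\in S$, are distinct and $h$-separated and form a set of diameter at most $H$. Let $\psi$ be a smooth function on $\T^p$ of integral one, supported in $\{\|u\|<\epsilon\}$. Then
\[0=\sum_{k\in S}\sum_{x\in G}\psi(M_kx-y_k)
=\#S\,\#G+\sum_{\ell\ne0}\widehat\psi(\ell)\sum_{k\in S}\sum_{x\in G}e(-\ell\cdot y_k)\,e(M_k^{\mathsf T}\ell\cdot x).\]
For each $\ell\ne0$, apply Lemma \ref{sieve} to $\Xi=\{M_k^{\mathsf T}\ell:k\in S\}$, with $|\ell|H$ in place of $H$. We obtain
\[\#S\,\#G\le\big(C_d(H/h)^d\,\#S\,\#G\big)^{1/2}\sum_{\ell\ne0}|\widehat\psi(\ell)|\,|\ell|^{d/2},\]
and the last series converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{matrix}]
Deleting $K$ terms of $M$ divides $N(h,H)$ by at most $K+1$, so it does not change $\sigma(M)$. By countable stability of $\dim_H$, it suffices to bound the dimension of the set $F$ of Lemma \ref{uncertainty}.

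Let $\nu(X)$ be the largest cardinality of a $1/X$-separated subset of $F$. The set $F$ is covered by $\nu(h)$ balls of radius $1/h$. Hence
\[\nu(H)\le\nu(h)\,\frac{A\,(H/h)^d}{N(h,H)}.\]
Multiplying these inequalities along $1=h_0\le\dots\le h_r=X$ gives $\nu(X)\le\nu(1)X^d/Z_A(X)$. Since $Z_A$ decreases with $A$,
\[\dim_HF\le\liminf_{X\to\infty}\frac{\log\nu(X)}{\log X}\le d-\sigma(M).\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{formula}, the dimension formula.}

\subsection{Comparison of the densities}

\begin{lema}\label{stable}
Let $C\ge1$. Suppose that every $[b,c]\in\I$ with $c\ge Cb$ is contained in $[b'/C,Cc']$ for some $[b',c']\in\I'$. Then $\kappa(\I)\le\kappa(\I')$.
\end{lema}

\begin{proof}
For $A>1$, the set $U_{AC^2}(\I)$ is covered by the components of $U_A(\I')$, each extended by a factor $C$ at both ends. Each component has logarithmic length at least $\log A$. Therefore
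\[\D(U_{AC^2}(\I))\le\D(U_A(\I'))+\frac{2\log C}{\log A}.\qedhere\]
\end{proof}

We say that $M$ \emph{fills} $[b,c]$ if there is a closed interval of length $c$ all of whose closed subintervals of length $b$ meet $M$.

\begin{lema}\label{fills}
If $M$ fills every member of $\I$, then $\sigma(M)\ge\kappa(\I)$.
\end{lema}

\begin{proof}
Let $[h,H]\subset[b,c]\in\I$. Then $M$ fills $[h,H]$. Taking a point of $M$ in every other subinterval of length $h$ gives $N(h,H)\ge H/(3h)$.

Fix $B>1$ and $X>1$. Choose finitely many $[b,c]\in\I$ with $c\ge Bb$ that cover $U_B(\I)\cap[1,X]$ up to a set of logarithmic measure at most one. We may assume that all of them meet $[1,X]$ and that no point lies in three of them. Their number $r$ is then at most $2\log X/\log B+2$. Their endpoints cut $[1,X]$ into at most $2r+1$ pieces. Use the estimate above on the covered pieces, and $N\ge1$ on the others. This gives
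\[\log Z_A(X)\ge|U_B(\I)|_X-1-(2r+1)\log(3A).\]
Divide by $\log X$, take the upper limit in $X$, and let first $B$ and then $A$ tend to infinity.
\end{proof}

\begin{rem}\label{mesh}
Let $\Delta_k=\max_{j\le k}\delta_j$ and $\omega_0(M)=\kappa(\{[\Delta_k,n_k]\}_k)$. The interval $[0,n_k]$ shows that $M$ fills $[\Delta_k,n_k]$, so $\sigma(M)\ge\omega_0(M)$. If $M$ is sublacunary, then $\Delta_k/n_k\to0$ and $\omega_0(M)=1$.
\end{rem}

\subsection{The lower bound}
We prove a slightly more general statement, which is needed again in Section \ref{proofgrowth}. The underlying Cantor set is of the kind studied by Eggleston \cite{eg}. It is pruned as in the lacunary case \cite{dm,po}.

\begin{prop}\label{cantor}
Let $Q$ be a set of positive integers totally ordered by divisibility. Let $(q_k,m_k)_{k\ge1}$ be distinct pairs of positive integers with $q_k\in Q$ and $q_k\mid m_k$, and put $\I=\{[q_k,m_k]\}_k$. Let $Y$ be an irrational target, let $\rho>0$, and let $K$ be a possibly empty set of indices along which $m_k/q_k\to\infty$. Then the set of $z\in[0,1]$ such that
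\[\liminf_{k\to\infty}\|m_kz-y_k\|>0\qquad\text{and}\qquad\|q_kz\|\le\rho\,q_k/m_k\ \text{ for all }k\in K\]
has Hausdorff dimension at least $1-\kappa(\I)$.
\end{prop}

Note that the second condition implies $\|m_kz\|\le\rho$ for $k\in K$.

\begin{proof}
We may assume $\kappa(\I)<1$. Then $q_k\to\infty$, since otherwise every $U_A(\I)$ would contain a half-line. Fix $0<s<1-\kappa(\I)$. Choose a large $P\ge\max(8,1/\rho)$ with $1/P<\liminf\|y_k\|$, and then a large $A$, so that
\begin{equation}\label{choice}
\D(U_A(\I))+\frac{2\log P}{\log A}+\frac{\log4}{\log P}<1-s.
\end{equation}
Call $k$ \emph{long} if $m_k\ge Aq_k$, and \emph{short} otherwise.

\emph{Step 1: windows.} Let $W$ be the union of the intervals $[q_k,P^2m_k]$ over the long $k$. As in Lemma \ref{stable},
\begin{equation}\label{densW}
\D(W)\le\D(U_A(\I))+\frac{2\log P}{\log A}<1.
\end{equation}
The components of $W$ are therefore compact. Write each of them as $[u,Pv]$, and call $[u,v]$ a \emph{proper window}. Its left endpoint belongs to $Q$, and $u<v$. For every long $k$, the interval $[q_k,Pm_k]$ lies in a proper window.

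Consecutive proper windows are separated by a factor greater than $P$. By inserting one-point windows $[u,u]$, with $u\ge1$ real, we obtain an infinite sequence of windows $[u_i,v_i]$, $i\ge0$, with
\begin{equation}\label{ratio}
P\le u_i/v_{i-1}\le P^2\qquad(i\ge1).
\end{equation}
Only finitely many $k\in K$ are short. After deleting some initial windows and renumbering, we may assume that these satisfy $Pm_k\le v_0$.

\emph{Step 2: a Cantor set.} The interval of level $0$ is $[0,1/v_0]$. Suppose that the intervals of level $i-1$, each of length $1/v_{i-1}$, have been chosen. Since $P\ge8$, each of them contains at least
\[b_i=\lceil u_i/(2v_{i-1})\rceil\ge4\]
intervals $[a/u_i,\,a/u_i+1/v_i]$ with $a\in\Z$. Choose exactly $b_i$ of these. They are the intervals of level $i$, and they have disjoint interiors. Let $\Lambda_0$ be the limit set.

An index $k$ has \emph{level} $i\ge1$ if $v_{i-1}<Pm_k\le v_i$. Call $k$ \emph{safe} if $Pm_k\le v_0$, or if it has level $i$, the $i$-th window is proper and $q_k\ge u_i$. In the latter case $u_i\mid q_k$. In both cases
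\begin{equation}\label{safe}
\|q_kz\|\le\frac{q_k}{Pm_k}\quad\text{and}\quad\|m_kz\|\le\frac1P\qquad(z\in\Lambda_0).
\end{equation}
All long indices are safe, and so are all indices in $K$. Thus every $z\in\Lambda_0$ satisfies the second condition of the proposition.

An unsafe index of level $i$ is short and has $q_k<u_i$. By \eqref{ratio},
\begin{equation}\label{unsafe}
\frac{v_{i-1}}{AP}<q_k<P^2v_{i-1},\qquad m_k<AP^2v_{i-1}.
\end{equation}
Distinct elements of $Q$ differ by a factor of at least two, and $m_k/q_k$ is an integer less than $A$. So the number of unsafe indices of each level is bounded in terms of $A$ and $P$.

\emph{Step 3: pruning.} Let $L$ be a large integer. For $j=0,L,2L,\dots$ and each surviving interval $J$ of level $j$, we discard some descendants of $J$ of level $j+L$. A descendant is discarded if it comes within $1/v_{j+L}$ of a solution $z$ of $m_kz\equiv y_k \pmod 1$, for some unsafe $k$ with level in $(j-L,j]$.

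By \eqref{unsafe}, each of these congruences has at most $3AP^2+1$ solutions within $1/v_j$ of $J$. Each solution removes at most four descendants. Hence $O_{A,P}(L)$ descendants are discarded, out of at least $4^L$. Fix $L$ so large that at least half always survive, and let $\Lambda\subset\Lambda_0$ be the resulting limit set. If $z\in\Lambda$ and $k$ is unsafe of level $i$, then
\begin{equation}\label{pruned}
\|m_kz-y_k\|\ge m_k/v_{i+2L}.
\end{equation}

\emph{Step 4: the target is avoided.} Let $z\in\Lambda$, and suppose that $\|m_kz-y_k\|\to0$ along a subsequence. By \eqref{safe} and the choice of $P$, its indices are eventually unsafe. Let $i=i(k)$ be the level of $k$. Passing to a further subsequence, assume that $v_{i+r}/m_k$ converges in $[0,\infty]$ for each $-1\le r\le2L$. The limit is finite for $r=-1$, and by \eqref{pruned} it is infinite for $r=2L$. Take the least $r$ with infinite limit, and write $[u,v]=[u_{i+r},v_{i+r}]$.

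By \eqref{ratio}, $u/m_k$ is bounded, while $v/m_k\to\infty$. So this window is eventually proper, and $u\in Q$. Since $q_k<u_i\le u$, the quotient $u/q_k$ is an integer. It is bounded because $k$ is short. Finally, $z=a/u+O(1/v)$ for some integer $a$, whence
\[m_kz=\frac{a\,(m_k/q_k)}{u/q_k}+o(1).\]
The fraction has bounded denominator. A subsequence of $(y_k)$ thus converges to a rational point, which is a contradiction.

\emph{Step 5: the dimension.} Define a probability measure $\mu$ on $\Lambda$ by sharing mass equally among the survivors at each stage of the pruning. An interval of level $i$ has measure at most
\[\frac{2^{\lceil i/L\rceil}}{b_1\cdots b_i}\le4^i\prod_{j=1}^i\frac{v_{j-1}}{u_j}.\]
Let $J$ be any interval of length $1/X$, where $v_i\le X<v_{i+1}$. It meets at most three intervals of level $i$. By \eqref{ratio} we have $i\le\log X/\log P$ and
\[\sum_{j=1}^i\log\frac{u_j}{v_{j-1}}\ge\log X-|W|_X-\log(P^2v_0).\]
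Together with \eqref{choice} and \eqref{densW}, this gives $\mu(J)=O(X^{-s})$. The mass distribution principle \cite[Chapter 4]{fa} yields $\dim_H\Lambda\ge s$.
\end{proof}

\subsection{The formula}
\begin{proof}[Proof of Theorem \ref{formula}]
The upper bound is Theorem \ref{upper}. The lower bound is Proposition \ref{cantor} for the pairs $(g_k,n_k)$. In particular $\sigma(M)\le\gamma(M)$, and Remark \ref{mesh} gives
\[\omega_0(M)\le\sigma(M)\le\gamma(M).\]
If $n_k\ge2\delta_k$, then $k\ge2$ and $[\delta_k,n_k]\subset[g_{k-1},2n_{k-1}]$, because $g_{k-1}$ divides $\delta_k$. Also $[\Delta_k,n_k]\subset[\delta_k,n_k]$. By Lemma \ref{stable},
\[\omega_0(M)\le\omega(M)\le\gamma(M).\]
Suppose that $M$ is divisible. Since $(g_k)$ is non-decreasing, $\Delta_k=O(g_k)$, and Lemma \ref{stable} gives $\gamma(M)\le\omega_0(M)$. So the four quantities coincide. The statement about $\ND(M)$ follows from Theorem \ref{upper} and the inclusion $\Bad(M,\sqrt2)\subset\ND(M)$.
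\end{proof}

\section{Proof of Theorems \ref{coarse}, \ref{fine} and \ref{random}, prescribed growth.}\label{proofgrowth}
For the first two theorems we prove the upper bounds for $\ND(M')$ and the lower bounds for its subset $\Bad(M',y)$.

\subsection{Prescribed order of growth}
\begin{proof}[Proof of Theorem \ref{coarse}]
Let $c_j$ be the number of terms of $M$ in $[2^j,2^{j+1})$. The sequence $M$ is a finite union of lacunary sequences exactly when $(c_j)$ is bounded, and this property passes to $M'$. In that case $\Bad(M',y)$ is a finite intersection of winning sets \cite{bb}, so it has dimension one.

Assume that $(c_j)$ is unbounded, and write $\tau=\tau(M)$. Since $\sigma(M')\ge\tau(M')=\tau$, all dimensions lie in $[0,1-\tau]$. We may therefore suppose $\tau<1$. Given $\theta\in[\tau,1]$, we construct a sequence for which the dimension is $1-\theta$.

Choose $\beta_j\downarrow0$ with $c_j\le2^{(\tau+\beta_j)j}$ for $j\ge1$. For $i\ge2$ put
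\[\theta_i=\min\big(1,\max(\theta,\tau+\beta_i+4/i)\big),\qquad l_i=\lceil\theta_i(2i+1)\rceil,\]
\[R_i=\{a\,2^{i^2}:0\le a<2^{l_i}\}.\]
Then $\theta_i\downarrow\theta$, and different sets $R_i$ use disjoint ranges of binary digits. Let $S_j$ be the sumset of the $R_i$ with $j^{1/4}\le i<\lfloor\sqrt j\rfloor$. It is contained in $[0,2^j)$, and for large $j$
\[\log_2\#S_j\ge\theta_{\lfloor\sqrt j\rfloor}\,j-4\sqrt j\ge(\tau+\beta_j)j.\]
So $\#S_j\ge c_j$. For each $i$ choose a different large $j(i)\ge(i+1)^2$ with $c_{j(i)}\ge\#R_i$.

For every large $j$, replace the terms of $M$ in $[2^j,2^{j+1})$ by the elements of $2^j+T_j$, where $T_j$ is a set of cardinality $c_j$. If $j=j(i)$ we require $R_i\subset T_j\subset R_i\cup S_j$. For the other $j$ we require $T_j\subset S_j$. The resulting sequence $M'$ satisfies $n_k/2\le n_k'\le2n_k$.

Since $M'$ contains a translate of $R_i$, it fills $[2^{i^2},2^{i^2+l_i}]$. Lemma \ref{fills} gives $\sigma(M')\ge\theta$, so $\dim_H\ND(M')\le1-\theta$.

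Apply Proposition \ref{cantor}, with constant target $y$ and $\rho=1$, to the pairs $(2^j,2^j)$ and $(2^{i^2},i^22^{i^2+l_i})$. Let $K$ index the pairs of the second kind. The corresponding family of intervals has $\kappa\le\theta$. We obtain a set of dimension at least $1-\theta$ whose points satisfy
\[\liminf_{j\to\infty}\|2^jz-y\|>0,\qquad\|rz\|\le i^{-2}\quad(r\in R_i,\ i\ge2).\]
For such $z$ we have $\|rz\|\to0$ as $j\to\infty$, uniformly over $r\in T_j$. Hence $z\in\Bad(M',y)$.
\end{proof}

\subsection{Prescribed gaps}
A perturbation cannot create clusters. Instead we place a second sequence in the last binary digits of the terms, by means of the following lemma.

\begin{lema}\label{colour}
Let $\mathcal C$ be a finite non-empty set of colours, $0<\epsilon<1$ and $B\ge1$. If $L$ is large enough, any integers $a_1,\dots,a_L$ in an interval of length $BL$ can be coloured so that, for every $\xi\in\T$, some arc of length $\epsilon$ contains points $a_k\xi$ of all colours.
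\end{lema}

\begin{proof}
Subtracting $a_1$ only rotates the points, so assume $|a_k|\le BL$. Take a grid of $O(L)$ points that comes within $\epsilon/(4BL)$ of every point of $\T$. For each grid point $\xi$, averaging gives an arc of length $\epsilon/2$ that contains $a_k\xi$ for at least $\epsilon L/2$ indices. Colour the indices independently and uniformly. The probability that one of these arcs misses a colour is
\[O\big(L(1-1/\#\mathcal C)^{\epsilon L/2}\big),\]
which is less than one for large $L$. Extending the arcs by $\epsilon/4$ on each side deals with all $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fine}]
Every $\eta$-perturbation $M'$ has $n_k'\ge(1-\eta)n_k$, and it fills $[2\delta_k,n_k']$ whenever $2\delta_k\le n_k'$. Lemmas \ref{stable} and \ref{fills} give $\sigma(M')\ge\omega(M)$, so all dimensions lie in $[0,1-\omega(M)]$. If the gaps are bounded, then $\omega(M)=1$ and we are done. Assume $\delta_k\to\infty$.

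\emph{Rounding.} We leave finitely many initial terms unchanged and ignore them. Let $q_k$ be the largest power of two not exceeding $\eta\delta_k/2$, and put $m_k=q_k(\lfloor n_k/q_k\rfloor-1)$. Any choice of integers $0\le r_k\le q_k$ gives an $\eta$-perturbation $n_k'=m_k+r_k$. With all $r_k=0$, Proposition \ref{cantor} and Lemma \ref{stable} show that the value $1-\omega(M)$ is attained.

\emph{An auxiliary sequence.} For $t\in[0,1]$ put $h_i=2^{\lceil(1-t/2)2^i\rceil}$, $H_i=2^{2^i}$ and
\[f(t)=\kappa\big(\{[\delta_k,n_k]\}_k\cup\{[h_i,H_i]\}_i\big).\]
For $t>0$ we have $H_i/h_i\to\infty$, while for $t=0$ the intervals $[h_i,H_i]$ are points. Replacing $t$ by $t'$ changes their union by a set of upper logarithmic density at most $2|t-t'|$. So $f$ is continuous, with $f(0)=\omega(M)$ and $f(1)=1$. It remains to attain the value $1-f(t)$ for each $t>0$.

Fix $i_0\ge2$ with $h_i\le H_i/2$ for all $i\ge i_0$. For these $i$, let $R_i$ be the set of multiples of $h_i$ in $[H_i/2,H_i]$. Put $\mathcal C_i=R_{i_0}\cup\dots\cup R_i$ and $R=\bigcup_iR_i$. Then $R$ fills each $[h_i,H_i/2]$.

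\emph{The perturbation.} The sequence $(q_k)$ is non-decreasing and tends to infinity. It has arbitrarily long constant runs. Indeed, otherwise $n_k=\sum_{j\le k}\delta_j=O(q_k)=O(\delta_k)$, and $M$ would be lacunary. Along a run with $q_k=q$, the integers $m_k/q$ are strictly increasing, with increments at most $B=4/\eta+1$.

We can thus choose disjoint blocks $K_i$ of consecutive indices with three properties. On $K_i$ the number $q_k$ takes a constant value $q\ge H_i$; we have $m_k/q\ge i$ there; and $K_i$ is long enough for Lemma \ref{colour} with colours $\mathcal C_i$ and $\epsilon=1/i$. Colour the integers $m_k/q$, $k\in K_i$, as in that lemma, and let $r_k\in\mathcal C_i$ be the colour given to $m_k/q$. Put $r_k=0$ outside the blocks. This defines $M'$.

\emph{The upper bound.} Let $x\in[0,1]$ and apply the colouring with $\xi=qx$. There is $\phi\in\T$ such that every point of $\phi+\mathcal C_ix$ lies within $1/i$ of some $n_k'x$ with $k\in K_i$. So if $Rx$ is dense in $\T$, then so is $M'x$. In other words, $\ND(M')\subset\ND(R)$.

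By \eqref{union}, $\ND(M')$ is covered by the sets $\Bad(M',y')\cap\Bad(R,y'')$ with $y',y''$ rational. Each of these is contained in $\Bad(M'\cup R,Y)$ for a suitable target $Y$. Lemmas \ref{stable} and \ref{fills} give $\sigma(M'\cup R)\ge f(t)$. By Theorem \ref{upper}, $\dim_H\ND(M')\le1-f(t)$.

\emph{The lower bound.} Apply Proposition \ref{cantor} to the set of all pairs $(q_k,m_k)$ and $(h_i,r)$, $r\in R_i$, with constant target $y$ and $\rho=\|y\|/3$. Let $K$ index the pairs $(h_i,r)$ and the pairs $(q_k,m_k)$ with $k\in\bigcup_iK_i$. By Lemma \ref{stable}, the corresponding family has $\kappa\le f(t)$. We obtain a set of dimension at least $1-f(t)$.

Let $z$ belong to this set. Outside the blocks $n_k'z=m_kz$, and these points eventually stay away from $y$. Inside the blocks,
\[\|n_k'z\|\le\|m_kz\|+\|r_kz\|\le2\|y\|/3.\]
Hence $z\in\Bad(M',y)$.
\end{proof}

\subsection{Random perturbations}
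\begin{proof}[Proof of Theorem \ref{random}]
By \eqref{union} it suffices to treat $\Bad(M',Y)$. Let $w_k\ge\eta\delta_k$ be the number of possible values of $n_k'$.

Suppose first that $\liminf k^{-1}\log n_k=0$. If the gaps are bounded, Theorem \ref{upper} applies, so assume $w_k\to\infty$. Fix $\epsilon>0$. Let $S_L$ be the set of $x\in[0,1]$ such that every point of $\T$ is at distance less than $\epsilon/2$ from one of $x,2x,\dots,Lx$. These sets cover the irrationals of $[0,1]$. If $x\in S_L$ and $w_k\ge L$, then $\|n_k'x-y_k\|<\epsilon/2$ with probability at least $1/(2L)$.

Let $k_0$ satisfy $w_{k_0}\ge L$, and take an $\epsilon/(2n_K)$-net in $S_L$ with at most $2n_K/\epsilon+1$ points. The probability that some $x\in S_L$ has $\|n_k'x-y_k\|\ge\epsilon$ for all $k_0\le k\le K$ is at most
\[(2n_K/\epsilon+1)\exp\big(-(K-k_0)/(2L)\big).\]
This tends to zero along a subsequence. Taking a countable union over $\epsilon$, $L$ and $k_0$, we find that $\Bad(M',Y)\subset\mathbb Q$ almost surely.

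Suppose now that $\liminf k^{-1}\log n_k>0$. Convexity gives $\delta_k\ge n_k/k$, so $w_k\ge e^{2ck}$ for some $c>0$ and all large $k$. Fix $0<s<1$ and a small $\epsilon>0$. Let $\varphi:\T\to[0,1]$ be smooth, with $\varphi=0$ on $[-\epsilon,\epsilon]$ and $\lambda=\int\varphi\ge1-4\epsilon$. Put
\[\varphi_k(x)=\varphi(n_k'x-y_k),\qquad \lambda_k(x)=\mathbb E\,\varphi_k(x),\qquad \pi_k(x,x')=\mathbb E\,\varphi_k(x)\varphi_k(x').\]
For integers $(a,b)\ne(0,0)$, the function $\mathbb E\,e(n_k'(ax+bx'))$ has norm $w_k^{-1/2}$ in $L^2(\T^2)$. Expanding $\varphi$ in its Fourier series, we see that $\lambda_k-\lambda$ and $\pi_k-\lambda^2$ have $L^2$ norm $O_\epsilon(w_k^{-1/2})$. Thus the sets
\[V_k=\{|\lambda_k-\lambda|>k^{-2}\},\qquad V_k'=\{|\pi_k-\lambda^2|>k^{-2}\}\]
have Lebesgue measure $O_\epsilon(e^{-ck})$.

Choose $k_0\ge\epsilon^{-1/2}$ so large that the compact set $S=[0,1]\setminus\bigcup_{k\ge k_0}V_k$ has positive measure. Let $\mu_K$ be the random measure on $S$ with density $\prod_{k=k_0}^K\varphi_k/\lambda_k$. Its total mass is a martingale, and its expected $s$-energy is
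\[\int_S\int_S|x-x'|^{-s}\prod_{k=k_0}^K\frac{\pi_k(x,x')}{\lambda_k(x)\lambda_k(x')}\,dx\,dx'.\]
Each factor is at most $(1-5\epsilon)^{-2}$, and it is $1+O(k^{-2})$ outside $V_k'$. The product is therefore $O((1-5\epsilon)^{-2k^*})$, where $k^*(x,x')$ is the last $k$ with $(x,x')\in V_k'$, or zero if there is none. The set $\{k^*\ge k\}$ has measure $O_\epsilon(e^{-ck})$, and $c$ does not depend on $\epsilon$. For small $\epsilon$, H\"older's inequality shows that the expected energies are bounded in $K$.

The energy dominates the square of the total mass. So the mass converges almost surely and in $L^2$, and its limit is positive with positive probability. By Fatou's lemma, the energies are almost surely bounded along a subsequence. With positive probability, a weak limit along it is a non-zero measure of finite $s$-energy, supported on
\[\{x:\|n_k'x-y_k\|\ge\epsilon\text{ for all }k\ge k_0\}.\]
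By the energy criterion \cite[Chapter 4]{fa}, $\dim_H\Bad(M',Y)\ge s$ with positive probability. This is a tail event, so it has probability one. Letting $s\to1$ completes the proof.
\end{proof}

\end{document}
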